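\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tow}{tow}
\newcommand{\bin}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathsf{TV}}}

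\title{Sampling Bounds for Hamming Slices from Pairwise Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kane, Ostuni, and Wu (STOC 2024) proved that a $d$-local function of uniform bits has total variation distance $1-O_d(1/\sqrt n)$ from the uniform distribution over $n$-bit strings of Hamming weight $k=\Theta(n)$. Their proof uses a graph elimination procedure, which makes the hidden constant a tower of height $\Theta(d)$.

We give a short proof with no graph elimination. It rests on one observation: a non-constant output bit that is independent of the total weight is negatively correlated with some other output bit. The constant drops to $2^{O(d)}$, and the proof applies to decision forests, for which the resulting $\Omega(\log n)$ depth bound is tight. The same lemmas give the bounds of Kane, Ostuni, and Wu for Hamming weights modulo an integer.
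\end{abstract}

\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

A circuit that is asked to \emph{sample} a distribution has freedom that a circuit \emph{computing} a function lacks. It receives as many random bits as it likes, and only the distribution of its output matters. The systematic study of this task goes back to Viola \cite{Vio12}. Even very weak circuits can exploit the freedom. For example, the XORs of cyclically adjacent input bits form a uniform string of even weight \cite{Bab87}, although parity is hard for constant-depth circuits. It is natural to ask whether a similar trick can control the weight itself.

A function $f\colon\bin^m\to\bin^n$ is \emph{$d$-local} if no output bit depends on more than $d$ input bits. It has \emph{depth $d$} if each output bit is computed by a decision tree of depth at most $d$; thus $d$-local functions have depth $d$. We write $f(\Ucal^m)$ for the output distribution on a uniform input, and we consider two targets:
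\begin{enumerate}
\item $\Dcal_k$, which is uniform on the $n$-bit strings of weight $k$;
\item $\Dcal_{q,\Lambda}$, which is uniform on the $n$-bit strings whose weight modulo $q$ belongs to $\Lambda\subseteq\Zbb/q\Zbb$.
\end{enumerate}

Viola \cite[Theorem 1.6]{Vio12} showed that functions of depth $d$ have distance at least $2^{-O(d)}-O(1/n)$ from $\Dcal_{n/2}$. Distance close to $1$, with no bound on $m$, was later obtained for $k=o(n)$ by Filmus, Leigh, Riazanov, and Sokolov \cite{FLRS23}, and for non-dyadic $k/n$ by Viola \cite{Vio23}. The remaining linear weights, including $k=n/2$, were settled by Kane, Ostuni, and Wu \cite[Theorem 5.10]{KOW24}. They proved the distance bound $1-O_{d,k/n}(1/\sqrt n)$ for $d$-local functions, which yields a locality lower bound of $\Omega(\log^*n)$.

Their proof fixes input bits until many small neighborhoods of outputs are mutually independent. This step provably costs a tower in $d$ \cite[Appendix A.2]{KOW24}. We know of no other proof of the theorem, and the later classifications of locally sampleable symmetric distributions \cite{KOW25a,KOW25b} use the same step.

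\subsection{Our Results}\label{sec:results}

We give a simpler proof, which also yields a stronger statement. Throughout the paper $d\ge1$ is an integer and $m$ is arbitrary.

\begin{theorem}[Consequence of Theorem \ref{thm:slice}]\label{thm:intro-slice}
Let $f\colon\bin^m\to\bin^n$ have depth $d$, let $1\le k\le n-1$, and put $\gamma=\min\{k,n-k\}/n$. Then
\[
\tv{f(\Ucal^m)-\Dcal_k}\ge1-\frac{(2^d/\gamma)^{50}}{\sqrt n}.
\]
\end{theorem}

This contains \cite[Theorem 5.10]{KOW24} for its whole range of parameters (Remark \ref{rmk:recover}). Beyond elementary calculations, the proof needs only Azuma's inequality and Erd\H os's Littlewood--Offord lemma. We have not optimized the exponent.

In particular, if $\gamma\ge n^{-1/400}$ and $d\le\log(n)/400$, then the distance is at least $1-n^{-1/4}$. Depth $O(\log n)$ suffices to sample $\Dcal_k$ with inverse polynomial error \cite{Vio12,Czu15}. So the depth needed for these slices is $\Theta(\log n)$, which gives a tight answer to the question about linear weights in \cite{FLRS23}.

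The same lemmas handle periodic weights. Define
\begin{equation}\label{eq:beta}
\beta=\begin{cases}
|\Lambda|/q&\text{for odd }q,\\
2\max\{|\Lambda_{\mathsf{even}}|,|\Lambda_{\mathsf{odd}}|\}/q&\text{for even }q,
\end{cases}
\end{equation}
where $\Lambda_{\mathsf{even}}$ and $\Lambda_{\mathsf{odd}}$ consist of the even and the odd residues in $\Lambda$.

\begin{theorem}[Consequence of Theorem \ref{thm:mod}]\label{thm:intro-mod}
Fix $q\ge3$, a non-empty set $\Lambda\subseteq\Zbb/q\Zbb$, and $d$. Every $d$-local function has distance at least $1-\beta-o(1)$ from $\Dcal_{q,\Lambda}$ as $n\to\infty$. If $4\nmid q$, the same holds for functions of depth up to $\log(n)/40$.
\end{theorem}

The full version of this statement contains \cite[Theorem 5.17]{KOW24}.

\subsubsection{Data Structure Lower Bounds}

Viola's connection between sampling and succinct data structures \cite[Claim 1.8]{Vio12} gives the following.

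\begin{corollary}[Via Theorem \ref{thm:intro-slice}]
Suppose the $n$-bit strings of weight $n/2$ can be stored in $s$ bits so that any coordinate can be retrieved with $d$ adaptive bit probes. Then $s\ge n-50d-51$.
\end{corollary}
\begin{proof}
On a uniformly random memory, the retrieval algorithms form a function of depth $d$ that outputs each string of weight $n/2$ with probability at least $2^{-s}$. Its distance from $\Dcal_{n/2}$ is at most $1-2^{-s}\binom n{n/2}\le1-2^{n-s}/\sqrt{2n}$. Now apply Theorem \ref{thm:intro-slice}.
\end{proof}

This includes both the bound $s\ge n-O(1)$ for constant $d$ \cite[Corollary 1.9]{KOW24} and the bound $d=\Omega(\log n)$ for $s\le n-0.01\log n$ \cite{Vio12}.

\subsection{Future Directions}

When $4$ divides $q$, our bound for $\Dcal_{q,\Lambda}$ still involves a tower, and we do not know whether it must. The locality of sampling $\Dcal_{n/2}$ now lies between $\Omega(\log n)$ and the $O(\log^2n)$ of \cite[Theorem 6.1]{KOW24}. Finally, \cite{KOW24} sketches an extension of its theorems to biased input bits. Our proof uses that the inputs are unbiased (Fact \ref{fct:poly}), and we make no claim about that extension.

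\paragraph*{Paper Organization.}
Section \ref{sec:overview} outlines the argument and its sources. Section \ref{sec:prelim} fixes notation, and Section \ref{sec:lemmas} proves three lemmas. The lower bounds are derived in Section \ref{sec:lower}, with the main theorem in Section \ref{sec:slice}.

\section{Proof Overview}\label{sec:overview}

Take $k=n/2$. We fix every input that affects more than $D$ outputs, where $D=2^{O(d)}$. There are at most $2^dn/D$ such inputs. Let $g$ be one of the restricted functions, and let $W=\sum_ig_i$ be its output weight. We ask how many inputs $W$ depends on.

\paragraph*{Many Inputs.}
If the answer is at least $n/(2D)$, then $W$ is an affine function of a large subset of these inputs once the others are fixed. By the Littlewood--Offord lemma, it equals $n/2$ with probability at most $D^{O(1)}/\sqrt n$.

\paragraph*{Few Inputs.}
Otherwise half of the outputs $g_i$ are independent of $W$, and for them
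\[
0=\Cov(g_i,W)=\Var(g_i)+\sum_{j\ne i}\Cov(g_i,g_j).
\]
So $g_i$ is constant or is correlated with another output. Covariances of depth-$d$ trees are multiples of $4^{-d}$, so this other output predicts $g_i$ with advantage $4^{-d}$. The important point is that \emph{the advantage does not depend on $D$}.

Adding up the predictions gives a test that $g$ almost always passes. On a uniform string the test statistic is a martingale, however the correlated pairs overlap, so a uniform string passes with probability $\exp(-2^{-O(d)}n)$. This also does not depend on $D$. We can therefore choose $D$ large enough to pay for a union bound over all restrictions.

\paragraph*{Periodic Slices.}
Here we ask the same question about $W$ modulo each divisor $r\ge3$ of $q$. If $r$ is not a power of two, the covariance identity still works as a divisibility statement. In general we predict from small neighborhoods instead of pairs, and choose $D$ by pigeonhole.

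\paragraph*{Relation to Earlier Arguments.}
Restricting inputs and taking a union bound over the restrictions is due to Viola \cite{Vio12,Vio20}. His weak bound for $\Dcal_{n/2}$ already combines limited independence of the outputs with the granularity of their probabilities, and granularity is used with sums of low-degree tests in \cite{KOW25b}. From \cite{KOW24} we take the alternative between a statistical test and anticoncentration, the comparison of the target with a product distribution, and the Fourier estimate modulo $q$. Our covariance identity is a second-moment version of their observation that an output cannot be independent of the weight of a correctly distributed neighborhood. Using a single degree threshold, with bounded-degree concentration for the sampler and the union bound only for the target, appears for a different target in \cite{BKMO26}. The tests are next-bit tests in the sense of Yao \cite{Yao82}, and making a polynomial affine by conditioning is standard in anticoncentration (e.g., \cite{RV13}).

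Our contribution is to find a correlated \emph{pair} at linearly many outputs, and to combine these pairs in a test whose strength is independent of $D$. For a single slice, this replaces the graph elimination \cite[Section 4.3]{KOW24}, the classification of neighborhoods, and the coupling lemma \cite[Lemma 4.4]{KOW24}.

\section{Preliminaries}\label{sec:prelim}

Logarithms have base $2$. We set $\tow(0)=1$ and $\tow(b+1)=2^{\tow(b)}$, and $\log^*z$ is the least $b$ with $z\le\tow(b)$.

\paragraph*{Probability.}
The distance $\tv{\cdot}$ between two distributions is the largest difference between the probabilities they give to an event. Under $\Ucal_\gamma^n$, the $n$ bits are independent and each has mean $\gamma$. For $1\le k\le n-1$ and $\gamma=k/n$, conditioning $\Ucal_\gamma^n$ on having weight $k$ gives $\Dcal_k$. This event has probability
\begin{equation}\label{eq:eta}
\binom nk\gamma^k(1-\gamma)^{n-k}\ge\frac1{\sqrt{8n\gamma(1-\gamma)}}\ge\frac1{\sqrt{2n}}
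\end{equation}
by Stirling's formula \cite[Lemma 17.5.1]{CT06}. Unless stated otherwise, probabilities and covariances refer to a uniform input $x$.

\paragraph*{Decision Forests.}
Let $g$ have depth $d$ and output bits $g_1,\ldots,g_n$. We write $W=\sum_ig_i$ for its weight and $I(i)$ for the set of inputs on which $g_i$ depends. The \emph{degree} $\deg(a)$ of an input $a$ is the number of $i$ with $a\in I(i)$. Counting the nodes of a tree gives $|I(i)|\le2^d-1$, and so $\sum_a\deg(a)\le2^dn$. Summing over the accepting leaves shows that each $g_i$, and hence $W$, is a multilinear polynomial of degree at most $d$.

We call $g$ \emph{$(d,D)$-bounded} if it has depth $d$, all its inputs have degree at most $D$, and $D\ge2^d$. The \emph{$D$-restrictions} of $f$ are the functions obtained by fixing, in every possible way, all inputs of degree greater than $D$. If $f$ has depth $d$ and $D\ge2^d$, they are $(d,D)$-bounded.

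\begin{fact}\label{fct:poly}
Let $P,P'\colon\bin^m\to\Zbb$ have degree at most $d$ as multilinear polynomials.
\begin{enumerate}[label=(\roman*)]
\item $\E P\in2^{-d}\Zbb$ and $\Cov(P,P')\in4^{-d}\Zbb$.
\item If $P$ is not identically zero, then $\Pr[P\ne0]\ge2^{-d}$. The same holds modulo any integer $r\ge2$.
\end{enumerate}
\end{fact}
\begin{proof}
The coefficients are integer combinations of the values, by M\"obius inversion. A monomial of degree $\ell$ has mean $2^{-\ell}$, which gives (i). For (ii), take a maximal monomial with non-zero coefficient (modulo $r$). This coefficient survives any fixing of the variables outside the monomial. So each of the resulting subcubes, of dimension at most $d$, contains a point where $P$ is non-zero (modulo $r$).
\end{proof}

\paragraph*{Concentration and Anticoncentration.}

\begin{fact}[\cite{Azu67,McD89}]\label{fct:azuma}
Let $t>0$. A sum of martingale differences $X_a$ with $|X_a|\le c_a$ is at least $t$ with probability at most $\exp(-t^2/(2\sum_ac_a^2))$. The same quantity bounds $\Pr[F\le\E F-t]$ when $F$ is a function of independent bits and flipping bit $a$ changes $F$ by at most $c_a$.
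\end{fact}

\begin{fact}[\cite{Erd45}]\label{fct:erdos}
If $N\ge0$ of the real numbers $c_a$ are non-zero, then $\sum_ac_ax_a$ takes any given value with probability at most $2^{-N}\binom N{\lfloor N/2\rfloor}\le1/\sqrt{N+1}$.
\end{fact}

\section{Useful Lemmas}\label{sec:lemmas}

\subsection{Total Variation Bounds from Predictors}

In this subsection $\gamma\in(0,1)$ is fixed.

\begin{definition}[Predictable Function]\label{def:pred}
A function $g$ with $n$ output bits is \emph{$(\delta,D)$-predictable} if there is a statistic
\[
T(y)=\sum_{i=1}^n(y_i-\gamma)\,\varphi_i(y),\qquad\varphi_i\colon\bin^n\to[-1,1],
\]
with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Either every $\varphi_i$ depends only on $y_1,\ldots,y_{i-1}$, or every $\varphi_i$ depends only on $y_{i+1},\ldots,y_n$.
\item Each coordinate of $y$ affects at most $D^2$ of the summands.
\item $\E T(g(x))\ge\delta n$.
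\end{enumerate}
\end{definition}

The first lemma shows that predictable restrictions are of no use to a sampler.

\begin{lemma}\label{lem:test}
Let $f\colon\bin^m\to\bin^n$ have depth $d$, let $0<\delta\le1$ and $\eps\ge0$, and let $D\ge2^{d+4}/\delta^2$. Let $\Qcal$ be $\Ucal_\gamma^n$ conditioned on a set $S$ of probability $\eta>0$. Assume that every $D$-restriction $g$ of $f$ is $(\delta,D)$-predictable or satisfies $\Pr[g(x)\in S]\le\eps$. Then
\[
\tv{f(\Ucal^m)-\Qcal}\ge1-\eps-\frac2\eta\cdot e^{-n/D^7}.
\]
\end{lemma}
\begin{proof}
Choose a statistic $T_g$ for each predictable restriction $g$. Let $\Ecal$ be the set of $y$ such that $T_g(y)\ge\delta n/2$ for at least one of them.

For $y\sim\Ucal_\gamma^n$, the summands of $T_g(y)$ are bounded by $1$, and by (a) they are martingale differences in increasing or decreasing order. By Fact \ref{fct:azuma}, $T_g(y)\ge\delta n/2$ has probability at most $e^{-\delta^2n/8}$. The number of fixed inputs is at most $2^dn/D\le\delta^2n/16$. Hence
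\[
\Ucal_\gamma^n(\Ecal)\le2^{\delta^2n/16}\cdot e^{-\delta^2n/8}\le e^{-\delta^2n/16}\le e^{-n/D^7}.
\]

Now let $g$ be a predictable restriction. Flipping its input $a$ changes at most $\deg(a)$ outputs, so by (b) it changes $T_g(g(x))$ by at most $c_a=2D^2\deg(a)$. We have $\sum_ac_a^2\le4D^5\sum_a\deg(a)\le2^{d+2}D^5n$. By (c) and Fact \ref{fct:azuma},
\[
\Pr[g(x)\notin\Ecal]\le\exp\left(-\frac{\delta^2n}{2^{d+5}D^5}\right)\le e^{-n/D^7}.
\]

Thus every restriction, and therefore $f$ itself, lands in $S\setminus\Ecal$ with probability at most $\eps+e^{-n/D^7}$. On the other hand, $\Qcal(S\setminus\Ecal)\ge1-e^{-n/D^7}/\eta$.
\end{proof}

Biased bits and correlated pairs both supply predictors.

\begin{lemma}\label{lem:pairs}
Let $g$ be $(d,D)$-bounded and let $\alpha>0$. Assume that at least $n/2$ outputs $i$ satisfy
\begin{equation}\label{eq:pair}
|\E g_i-\gamma|\ge\alpha\qquad\text{or}\qquad|\Cov(g_i,g_j)|\ge\alpha\ \text{ for some }j\ne i.
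\end{equation}
Then $g$ is $(\alpha/4,D)$-predictable.
\end{lemma}
\begin{proof}
Take $\varphi_i=\pm1$ in the first case, and otherwise take $\varphi_i(y)=\pm(y_j-\E g_j)$. On $y=g(x)$, the $i$-th summand has mean $\pm(\E g_i-\gamma)$ or $\pm\Cov(g_i,g_j)$. We choose the sign so that this mean is at least $\alpha$.

Each of these $\varphi_i$ reads at most one coordinate. So at least $n/4$ of them read no later coordinate, or at least $n/4$ read no earlier coordinate. Keep such a family and set every other $\varphi_i$ to $0$. This gives (a) and (c). If $\varphi_i$ reads $y_j$, then $g_i$ and $g_j$ share an input. Hence $y_j$ affects at most $1+|I(j)|\cdot D\le D^2$ summands, which is (b).
\end{proof}

\subsection{Making the Weight Affine}

For an input $a$, let $\partial_aW$ be the value of $W$ with $x_a=1$ minus its value with $x_a=0$. This is an integer-valued function of degree at most $d$.

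\begin{lemma}\label{lem:affine}
Let $g$ be $(d,D)$-bounded, and let $R$ be a set of inputs on each of which $W$ depends. There is $J\subseteq R$ with $|J|\ge|R|/D^4$ such that
\[
W=W_0+\sum_{a\in J}x_a\cdot\partial_aW,
\]
where $W_0$ and the $\partial_aW$ depend only on inputs outside $J$, and the random variables $(\partial_aW)_{a\in J}$ are independent.
\end{lemma}
\begin{proof}
Let $B(a)$ be the union of the sets $I(i)$ that contain $a$. Then $|B(a)|\le D^2$, and $b\in B(a)$ if and only if $a\in B(b)$. So $B(a)$ meets $B(b)$ for at most $D^4$ inputs $b$. Greedily choose $J\subseteq R$ with $|J|\ge|R|/D^4$ such that the sets $B(a)$, $a\in J$, are disjoint. Each $\partial_aW$ depends only on $B(a)\setminus\{a\}$. These sets are disjoint, and they avoid $J$ because $b\in B(b)$ for $b\in J$. The identity follows, with $W_0$ obtained from $W$ by setting the inputs in $J$ to $0$.
\end{proof}

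\section{Lower Bounds}\label{sec:lower}

We begin with a warm-up in Section \ref{sec:biased}. Section \ref{sec:slice} proves the main theorem, and Section \ref{sec:mod} treats periodic weights.

\subsection{Biased Distributions and Non-Dyadic Slices}\label{sec:biased}

Lemma \ref{lem:test} alone recovers \cite[Theorems 5.3 and 5.7]{KOW24}. Bounds of this kind were also proved in \cite{Vio23} and, for polynomial sources, in \cite{Zho26}.

\begin{theorem}\label{thm:biased}
Let $f\colon\bin^m\to\bin^n$ have depth $d$, and let $\gamma\in(0,1)$ be at distance at least $\delta>0$ from $2^{-d}\Zbb$. Then $f(\Ucal^m)$ has distance at least $1-2\exp(-\delta^{35}n)$ from $\Ucal_\gamma^n$. If $\gamma=k/n$, it has distance at least $1-2\sqrt{2n}\exp(-\delta^{35}n)$ from $\Dcal_k$.
\end{theorem}
\begin{proof}
Since $\delta\le2^{-d-1}$, the number $D=\delta^{-5}$ is at least $2^{d+4}/\delta^2$. By Fact \ref{fct:poly}, every output of a $D$-restriction $g$ has $|\E g_i-\gamma|\ge\delta$. So constants $\varphi_i=\pm1$ show that $g$ is $(\delta,D)$-predictable. Apply Lemma \ref{lem:test} with $\eps=0$, using \eqref{eq:eta} for the slice.
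\end{proof}

\subsection{A Single Hamming Slice}\label{sec:slice}

Complementing the outputs exchanges $k$ and $n-k$, so we may assume $k\le n/2$.

\begin{theorem}\label{thm:slice}
Let $f\colon\bin^m\to\bin^n$ have depth $d$, let $1\le k\le n/2$, and put $\gamma=k/n$. Then
\[
\tv{f(\Ucal^m)-\Dcal_k}\ge1-\frac{(2^d/\gamma)^{50}}{\sqrt n}.
\]
\end{theorem}

The theorem follows from an alternative for bounded functions.

\begin{proposition}\label{prop:slice}
Let $g$ be $(d,D)$-bounded and let $0<\gamma\le1/2$. Then either $g$ is $(\min\{\gamma,4^{-d}\}/4,D)$-predictable, or $\Pr[W=k]\le2D^3/\sqrt n$ for every $k$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:slice}]
Put $K=2^d/\gamma\ge4$, $\delta=K^{-2}$, and $D=K^7$. Then $\delta\le\min\{\gamma,4^{-d}\}/4$ and $D\ge2^{d+4}/\delta^2$. By Proposition \ref{prop:slice}, Lemma \ref{lem:test} applies to the set $S$ of strings of weight $k$, with $\eps=2D^3/\sqrt n$. Using \eqref{eq:eta} and $e^{-z}\le1/z$, we get
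\[
1-\tv{f(\Ucal^m)-\Dcal_k}\le\frac{2D^3}{\sqrt n}+2\sqrt{2n}\cdot e^{-n/D^7}\le\frac{4D^7}{\sqrt n}\le\frac{K^{50}}{\sqrt n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slice}]
Let $R$ be the set of all inputs on which $W$ depends.

\emph{Case 1: $|R|<n/(2D)$.} At least $n/2$ outputs $g_i$ depend on no input in $R$, and each of them is independent of $W$. If such a $g_i$ is constant, then $|\E g_i-\gamma|\ge\gamma$. If it is not constant, then
\[
\sum_{j\ne i}\Cov(g_i,g_j)=\Cov(g_i,W)-\Var(g_i)=-\Var(g_i)<0.
\]
So some $\Cov(g_i,g_j)$ with $j\ne i$ is non-zero, and by Fact \ref{fct:poly} its absolute value is at least $4^{-d}$. Now apply Lemma \ref{lem:pairs} with $\alpha=\min\{\gamma,4^{-d}\}$.

\emph{Case 2: $|R|\ge n/(2D)$.} Take $J$ from Lemma \ref{lem:affine}, so that $|J|\ge n/(2D^5)$. Let $N$ count the $a\in J$ with $\partial_aW\ne0$. These events are independent, and by Fact \ref{fct:poly} each has probability at least $p=2^{-d}\ge1/D$. Hence $N$ stochastically dominates a binomial variable with parameters $|J|$ and $p$, and
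\[
\E\frac1{N+1}\le\int_0^1(1-p+pz)^{|J|}\,dz\le\frac1{p|J|}\le\frac{2D^6}n.
\]
Condition on the inputs outside $J$. Fact \ref{fct:erdos} and then Jensen's inequality give
\[
\Pr[W=k]\le\E\frac1{\sqrt{N+1}}\le\sqrt{\frac{2D^6}n}\le\frac{2D^3}{\sqrt n}.\qedhere
\]
\end{proof}

\begin{remark}\label{rmk:recover}
Theorem 5.10 of \cite{KOW24} gives distance $1-\theta/\sqrt n$ for $d$-local $f$ whenever $\theta$ exceeds a universal constant, $d\le\log^*(\theta)/60$, and $\log^*(1/\gamma)\le\log^*(\theta)/2$. To deduce it, take the constant to be $\tow(60)$, so that $s=\log^*\theta\ge60$ and we may assume $d\ge1$. Both $2^d$ and $1/\gamma$ are at most $u=\tow(s-3)$. Hence $(2^d/\gamma)^{50}\le u^{100}\le2^u<\theta$.
\end{remark}

\subsection{Periodic Hamming Slices}\label{sec:mod}

In this subsection $\gamma=1/2$ and $q\ge3$. We let $S$ be the support of $\Dcal_{q,\Lambda}$, put $\eta=|S|/2^n>0$, and define $\beta$ by \eqref{eq:beta}.

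\begin{theorem}\label{thm:mod}
Let $f\colon\bin^m\to\bin^n$. The bound
\[
\tv{f(\Ucal^m)-\Dcal_{q,\Lambda}}\ge1-\beta-\frac{2q}\eta\cdot\exp\left(-\frac n{q^2M}\right)
\]
holds in each of the following settings:
\begin{enumerate}[label=(\roman*)]
\item $f$ has depth $d$, $4\nmid q$, and $M=2^{35d+56}$;
\item $f$ is $d$-local and $M=\tow(5d+3)$.
\end{enumerate}
\end{theorem}

Part (ii) implies \cite[Theorem 5.17]{KOW24}, which has $6q$ in place of $2q$ and $M=\tow(18d)$.\footnote{That statement also allows $d=0$. Then $f$ is constant and the distance is at least $1-2^{-n}/\eta$, which suffices.} For fixed $q$ and $\Lambda$ we have $\eta\to|\Lambda|/q$ as $n\to\infty$, so Theorem \ref{thm:intro-mod} follows as well.

Call an output $i$ of $g$ \emph{$r$-idle} if $W\bmod r$ depends on no input in $I(i)$. The next proposition takes the place of Case 2 above.

\begin{proposition}\label{prop:mod}
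Let $g$ be $(d,D)$-bounded. Then either $q$ has a divisor $r\ge3$ for which at least $3n/4$ outputs are $r$-idle, or
\[
\Pr[g(x)\in S]\le\beta+q\cdot\exp\left(-\frac n{q^2D^7}\right).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
In each setting we choose $\delta$ and $D$ with $D\ge2^{d+4}/\delta^2$ and $D^7\le M$. We then show that a $D$-restriction $g$ with at least $3n/4$ outputs that are $r$-idle, for a divisor $r\ge3$ of $q$, is $(\delta,D)$-predictable. The theorem then follows from Proposition \ref{prop:mod} and Lemma \ref{lem:test}, since $q+2/\eta\le2q/\eta$.

\emph{Setting (i).} Take $\delta=4^{-d-1}$ and $D=2^{5d+8}$. By Lemma \ref{lem:pairs}, it is enough to verify \eqref{eq:pair} with $\alpha=4^{-d}$ for every $r$-idle output $i$. If $\E g_i\ne1/2$, this follows from Fact \ref{fct:poly}, so assume $\E g_i=1/2$.

Obtain $W'$ from $W$ by setting the inputs in $I(i)$ to $0$. Then $W'$ is independent of $g_i$, and $V=(W-W')/r$ is integer-valued of degree at most $d$. By Fact \ref{fct:poly},
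\[
\frac14+\sum_{j\ne i}\Cov(g_i,g_j)=\Cov(g_i,W)=r\Cov(g_i,V)\in r\cdot4^{-d}\Zbb.
\]
As $r\ge3$ and $4\nmid r$, the number $r$ does not divide $4^{d-1}$. So some $\Cov(g_i,g_j)$ with $j\ne i$ is non-zero, and its absolute value is at least $4^{-d}$.

\emph{Setting (ii).} Consider the $2d$ disjoint intervals $(t_s,t_{s+1}]$ for $0\le s<2d$, where $t_s=\tow(d+2+2s)$. The degrees of the inputs of any one output of $f$ meet at most $d$ of these intervals. So one interval, call it $(t,D]$, is met in this way by at most $n/2$ outputs.\footnote{This averaging is the only trace of the $2d+1$ elimination rounds in \cite[Corollary 4.11]{KOW24}.} Put $\delta=2^{-d^2t}/(8d^2t^2)$. Since $t\ge16d$, we have
\[
2^{d+4}/\delta^2=2^{d+10+2d^2t}(dt)^4\le2^{t^3}\le2^{2^t}=D
\qquad\text{and}\qquad
D^7\le2^D\le M.
\]

At least $n/4$ outputs of $g$ are $r$-idle and depend only on inputs of degree at most $t$. Call them \emph{good}. For good $i$, let $N(i)$ consist of $i$ and all outputs of $g$ that share an input with it. Each such set has size at most $1+d(t-1)\le dt$, and likewise each output lies in at most $dt$ of them. So we can greedily select at least $n/(4d^2t^2)$ disjoint sets $N(i)$.

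Fix a selected set. Let $Z=\sum_{j\in N(i)}g_j$, and let $\omega$ be a primitive $r$-th root of unity. Neither $W-Z$ nor $W\bmod r$ depends on the inputs in $I(i)$, so $g_i$ is independent of $\omega^Z$. If the bits $(g_j)_{j\in N(i)}$ were jointly uniform, we would get
\[
0=\E\left[\left(g_i-\tfrac12\right)\omega^Z\right]=\frac{\omega-1}4\left(\frac{1+\omega}2\right)^{|N(i)|-1},
\]
which is false because $\omega\ne\pm1$. Hence $\prod_{j\in A}(2g_j-1)$ has non-zero mean for some non-empty $A\subseteq N(i)$. This product has degree at most $d^2t$, so by Fact \ref{fct:poly} the mean has absolute value at least $2^{-d^2t}$.

Let $\ell=\max A$ and $\varphi_\ell(y)=\pm\prod_{j\in A\setminus\{\ell\}}(2y_j-1)$. With the right sign, $(y_\ell-\frac12)\varphi_\ell(y)$ has mean at least $2^{-d^2t}/2$ on $y=g(x)$. Do this for every selected set, and let all other predictors be $0$. Each predictor reads only earlier coordinates, each coordinate affects at most one summand, and the total mean is at least $\delta n$. So $g$ is $(\delta,D)$-predictable.
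\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mod}]
Assume the first alternative fails. Let $\omega\ne\pm1$ be a $q$-th root of unity. Its order $r\ge3$ divides $q$, so the set $R$ of inputs on which $W\bmod r$ depends has size at least $n/(4D)$. Take $J\subseteq R$ from Lemma \ref{lem:affine}, so that $|J|\ge n/(4D^5)$.

For $a\in J$, Fact \ref{fct:poly} shows that $\partial_aW\not\equiv0\pmod r$ with probability at least $2^{-d}$. When this happens, $|1+\omega^{\partial_aW}|/2\le\cos(\pi/q)\le1-2/q^2$. Averaging first over the inputs in $J$ and then using independence, we obtain
\[
\left|\E\omega^W\right|\le\prod_{a\in J}\E\left|\frac{1+\omega^{\partial_aW}}2\right|\le\left(1-\frac{2^{1-d}}{q^2}\right)^{|J|}\le\exp\left(-\frac n{q^2D^7}\right).
\]
By Fourier inversion,
\[
\Pr[W\bmod q\in\Lambda]=\sum_{\omega^q=1}\E\left[\omega^W\right]\cdot\frac1q\sum_{c\in\Lambda}\omega^{-c}.
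\]
The root $\omega=1$ contributes $|\Lambda|/q$. For even $q$, the root $\omega=-1$ contributes at most $\bigl||\Lambda_{\mathsf{even}}|-|\Lambda_{\mathsf{odd}}|\bigr|/q$. These bounds add up to $\beta$, and every other term has absolute value at most $\exp(-n/(q^2D^7))$.
\end{proof}

\end{document}
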